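\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dlog}{\operatorname{dlog}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{An Arithmetic Descartes' Rule with Optimal Growth\\ in the Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be a number field of degree $d$ containing $\mu$ roots of unity, and let $F$ be a system of Laurent polynomials over $\cL$ in $n$ variables with $m=n+k+1$ exponent vectors in all, $k\geq1$. We prove that $F$ has at most $\mu^n m^{300dk^5}$ geometrically isolated roots in $(\cL^*)^n$, counting multiplicities when the system is square. Some systems have more than $\mu^n$ such roots, so the exponential growth rate is optimal whenever $k^5\log n=o(n)$. In that range the bounds of Rojas grow like $n^{\Theta(n)}$. We also treat roots of bounded degree, and $p$-adic fields with $p>m^{51k^4}$. The main tool is a Rolle theorem for valuation vectors that requires no tropical genericity.
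\end{abstract}

\section{Introduction}

Descartes' Rule bounds the number of positive roots of a real polynomial in terms of its number of monomials. Khovanski \cite{kho} extended it to systems, and Bihan and Sottile \cite{bs} showed that $n$ equations in $n$ variables with $n+k+1$ monomials have at most $\frac{e^2+3}{4}2^{\binom k2}n^k$ non-degenerate positive roots. So when $k$ is a small power of $n$, exponentially many real roots can only come from the $2^n$ choices of sign. We prove the corresponding statement over number fields (the {\bf global} case) and over $p$-adic fields with $p$ large (the {\bf local} case), with roots of unity in place of signs.

An {\bf $m$-sparse $\ell\times n$ system} over a field $\cL$ is a tuple $F=(f_1,\dots,f_\ell)$ of nonzero elements of $\cL[x_1^{\pm1},\dots,x_n^{\pm1}]$ with $m$ distinct exponent vectors in all. A root is {\bf isolated} if it is an isolated point of the zero set over $\overline{\cL}$. We count roots with multiplicity when $\ell=n$, and without multiplicity otherwise. Following Rojas \cite{r1}, we write $B(\cL,m,n)$ for the largest number of isolated roots in $(\cL^*)^n$ in the local case. In the global case $A(\cL,\delta,m,n)$ is the largest number of isolated roots $x\in(\overline{\cL}^*)^n$ with $[\cL(x):\cL]\leq\delta$. There are no isolated roots if $m\leq n$, and for $m=n+1$ the system reduces to binomials. So we assume throughout that
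\[ k:=m-n-1\geq1. \]

\begin{thm}\label{thm:big}
Let $\cL$ have degree $d$ over $\Q_p$ or $\Q$, and let $\mu$ be the number of roots of unity in $\cL$. In the local case, if $p>m^{51k^4}$, then
\[ B(\cL,m,n)\leq m^{76k^5}\min\left\{(p^d-1)^n,\ \mu^np^{2dk}\right\}. \]
In the global case, for all $m$, $n$, $d$ and $\delta$,
\[ A(\cL,\delta,m,n)\leq \mu_\delta^n\, m^{300d\delta k^5}, \]
where $\mu_\delta$ is the number of roots of unity of degree at most $\delta^2$ over $\cL$. In particular $\mu_1=\mu$.
\end{thm}

\begin{ex}
The system $\left(\prod_{i=1}^{k+1}(x_1^\mu-i^\mu),\,x_2^\mu-1,\dots,x_n^\mu-1\right)$ is $m$-sparse and has $(k+1)\mu^n$ roots in $(\cL^*)^n$. Hence, for a fixed number field $\cL$,
\[ A(\cL,1,n+k+1,n)=\mu^{\,n+o(n)}\qquad\text{whenever } k^5\log n=o(n). \]
For instance, the maximum number of isolated roots over $\Q(\sqrt{-1})$ with $n+\lfloor n^{1/6}\rfloor$ monomials is $4^{n+o(n)}$. This field has no real place, so the real bounds do not apply to it. $\diamond$
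\end{ex}

\begin{rem}
Theorem 1 of \cite{r1} states a bound $(O(nm^3\log m))^n$ for fixed $\cL$. The journal version \cite{r2} sharpens this to $(O(n(m-n)^3\log(m-n)))^n$, which is the best general bound we know of. Theorem \ref{thm:big} improves on both when $k=O(n^{1/5})$ and $n$ is large. When $k^5\log n=o(n)$ it also replaces the factor $2^{nd\delta}$ in the global bound of \cite{r1} by $2^{o(n)d\delta}$, while $\mu_\delta$ is only polynomial in $d\delta$. For fixed $n$ and large $m$ our bound is weaker than the stated ones, and we prove nothing over $p$-adic fields with $p$ small. $\diamond$
\end{rem}

The case $n=1$ goes back to Lenstra \cite{len}. Avenda\~no and Ibrahim \cite{ai} count roots under a tropical regularity hypothesis, and Koiran, Portier and Rojas \cite{kpr} study the difficulties that appear without such a hypothesis. Because of these difficulties we do not use the bounds of \cite{r1} in our proofs.

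\begin{ex}
The argument in \cite[sec.\ 2]{r1} asserts that the roots in $(\C_p^*)^2$ of a $4$-sparse $2\times2$ system have at most $36$ valuation vectors. But the roots of $(x_2-x_1-1,\ x_2^{p^a}-1)$ are the points $(\zeta-1,\zeta)$ with $\zeta^{p^a}=1\neq\zeta$, and they have $a$ different valuation vectors. The mixed volume count used there misses roots lying over overlapping parts of the two tropical curves. This affects the proof in the arXiv version, which is the one we have examined. It is not a counterexample to the main theorem of \cite{r1}. $\diamond$
\end{ex}

Several ideas below come from earlier work. We use the Gale duality of \cite{bs}, and we pass from number fields to $\C_p$ as in \cite{len,r1}. Trading monomial equations one at a time for Jacobians is Khovanski's method. Gabrielov \cite{gab} gave a local complex version of it, which was applied over $\C((t))$ in \cite{bcn}. Comparing a $p$-adic function with its derivative on annuli is familiar from the Chabauty--Coleman method \cite{krz}, and descent to subtori of bounded height from the work of Bombieri, Masser and Zannier \cite{bmz}.

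\subsection{Roots in a Coset and Their Valuations}\label{sec:dist}

Put $M:=m-1=n+k$, and let $v$ be the valuation of $\C_p$ with $v(p)=1$. Fix two subvarieties of $\Gm^M$ over $\C_p$: the nonempty trace $X$ of a $k$-dimensional affine subspace, and an $n$-dimensional subtorus
\[ Y=\{y \mid y^{b_1}=\dots=y^{b_k}=1\},\qquad b_j\in\Z^M. \]
Also fix a homomorphism $\Q\to\C_p^*$, $w\mapsto\varpi^w$, with $v(\varpi^w)=w$. We apply $v$ and $w\mapsto\varpi^w$ to vectors coordinatewise, and put
\[ \cG:=\{\varpi^w(1+u)\mid w\in\Q,\ v(u)\geq1\}. \]

\begin{thm}\label{thm:coset}
If $p>m^{51k^4}$, then every coset of $\cG^M$ in $(\C_p^*)^M$ contains at most $m^{71k^5}$ isolated points of $X\cap Y$, counting multiplicities.
\end{thm}

To control the valuation vectors of these points, we deform them to points with irrational valuations. Fix a complete, algebraically closed extension $\K$ of $\C_p$ with value group $\R$.

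\begin{dfn}\label{dfn:height}
Real numbers are {\bf independent} if they are $\Q$-linearly independent in $\R/\Q$. For a real vector $w$, let $\langle w\rangle$ be the smallest affine subspace defined over $\Q$ that contains $w$. Its dimension is the {\bf rank} of $w$, and equals the largest number of independent coordinates of $w$. The {\bf height} of a rational affine subspace with direction space $E$ is the largest absolute value of a maximal minor of a basis of the lattice of integer points of $E$. (Points have height $1$.) For $\langle w\rangle$, a nonzero minor with column set $I$ is, up to sign, the index of $\Q+\sum_{i\in I}\Z w_i$ in $\Q+\sum_i\Z w_i$. $\diamond$
\end{dfn}

\begin{dfn}
Let $T\subseteq\Gm^M$ be a translate, over $\C_p$, of a subtorus of dimension $t\leq k$. On $X\times T$, with coordinates $(y,z)$, put
\[ u_a:=y_a/z_a-1\quad(1\leq a\leq M),\qquad h_j:=(y/z)^{b_j}\quad(1\leq j\leq k). \]
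For rational $r>0$ let $U(r)$ be the region where $v(u_a)\geq r$ for all $a$. On $U(r)$ we have $v(y)=v(z)$ and $v(h_j)=0$. A {\bf $(j,D)$-system} $\Sigma$ consists of equations $h_1=c_1,\dots,h_j=c_j$ and any number of polynomial equations in $(y,z)$ of degree at most $D$. Coefficients lie in $\C_p$ unless we say otherwise. We let $R(\Sigma)$ be the set of {\bf regular zeros}: the $\K$-points of $X\times T$ where the equations hold and their differentials are linearly independent. It is smooth of dimension $\dim\Sigma:=k+t-\#\{\text{equations}\}$. $\diamond$
\end{dfn}

\begin{thm}\label{thm:tube}
Put $H:=m^{10k^2}\deg T$ and $N:=H(9\cdot2^kH)^k$, and suppose $p>2N^2$. Let $\Sigma$ be a $(j,(6k)^kM)$-system with $j\leq k$.
\begin{enumerate}
\item If $\dim\Sigma=0$, then $R(\Sigma)\cap U(1)$ has at most $N$ points.
\item If $\xi\in R(\Sigma)\cap U(1)$ and $w:=v(z(\xi))$ has rank $\dim\Sigma$, then $\langle w\rangle$ has height at most $H$.
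\end{enumerate}
\end{thm}

Neither bound depends on the vectors $b_j$. We deduce theorem \ref{thm:big} from theorem \ref{thm:coset} in sections \ref{sec:local} and \ref{sec:global}. Theorems \ref{thm:tube} and \ref{thm:coset} are then proved in sections \ref{sec:tube} and \ref{sec:coset}.

\section{The Local Case of Theorem \ref{thm:big}}\label{sec:local}

We start with a reduction that serves both cases. Suppose $F$ has an isolated root in the torus, so that $\ell\geq n$. If $\ell>n$, replace $F$ by $n$ general integer linear combinations of its members; isolated roots remain isolated. Divide by a monomial so that the $m$ exponent vectors are $0,a_1,\dots,a_M$. Since there is an isolated root, the $a_i$ span $\Q^n$ and $f_1,\dots,f_n$ are linearly independent. Thus
\[ \varphi(x):=(x^{a_1},\dots,x^{a_M}) \]
is an isogeny from $\Gm^n$ onto a subtorus $Y$, and the $f_i$ are the pullbacks of affine forms that define a $k$-dimensional $X$ over $\cL$. As $\varphi$ is \'etale, it sends each isolated root to an isolated point of $X\cap Y$ of the same multiplicity.

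\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item The set $v(X(\C_p))$ lies in a union of at most $m^{5k}$ rational affine subspaces of dimension $k$ and height $1$.
\item Suppose $p\geq3$ and $X$ is defined over a field $L$ of degree $d$ and ramification index $e$ over $\Q_p$, with $\varpi^{1/e}\in L$. Then $X(L)$ meets at most $m^{5k}p^{2dk}$ cosets of $\cG^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $y_0:=1,y_1,\dots,y_M$ span the $(k+1)$-dimensional space of affine functions on $X$. Given a point of $X$, choose a basis $(y_i)_{i\in I}$ maximizing $\sum_{i\in I}v(y_i)-v(\det_I)$, where $\det_I$ is its determinant relative to a fixed basis. Write $y_a=\sum_{i\in I}c_{ai}y_i$. Exchanging $i$ for $a$ multiplies the determinant by $\pm c_{ai}$, so $v(y_a)\leq v(c_{ai}y_i)$. Therefore
\[ v(y_a)=\min_{i\in I}v(c_{ai}y_i). \]
For a finite set $\Lambda\subset\Q$, consider the hyperplanes
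\[ v(c_{ai})+w_i-v(c_{ai'})-w_{i'}=\lambda\qquad(a\notin I,\ i<i',\ c_{ai}c_{ai'}\neq0,\ \lambda\in\Lambda) \]
in $\R^I/\R(1,\dots,1)$. An arrangement of $h$ hyperplanes in $\R^k$ has at most $(2h+1)^k$ faces, and here $2h+1\leq|\Lambda|m^3$. Summing over $I$ gives at most $|\Lambda|^km^{5k}$ faces.

For (1) take $\Lambda=\{0\}$. On a face, each $v(y_a)$ differs by a constant from one fixed $v(y_i)$, $i\in I$. Together with $v(y_0)=0$ this defines an affine space whose direction is spanned by $k$ vectors with entries in $\{0,1\}$ and disjoint supports.

For (2) take $\Lambda=[-1,1]\cap\frac1e\Z$, so that $|\Lambda|\leq p^d$, and put $\hat y_a:=y_a\varpi^{-v(y_a)}\in L$. On a face, each unit $\hat y_a$ is congruent modulo $p$ to a fixed linear form in the $\hat y_i$, $i\in I$, with integral coefficients. Fix $i_0\in I$. Since $\hat y_0=1$, the coset of $y$ is determined by the $k$ ratios $\hat y_i/\hat y_{i_0}$ modulo $p$, and each ratio has at most $p^d$ values.
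\end{proof}

Since $\C_p^*$ is divisible, we can take $\varpi^{1/e}$ to be a uniformizer of $L$. Theorem \ref{thm:coset} then gives the following.

\begin{cor}\label{cor:local}
If $p>m^{51k^4}$ and $X$ is defined over a field $L$ of degree $d$ over $\Q_p$, then $X\cap Y$ has at most $m^{76k^5}p^{2dk}$ isolated points defined over $L$, counting multiplicities. \qed
\end{cor}

\begin{proof}[Proof of the Local Case of Theorem \ref{thm:big}]
The kernel of $\varphi$ on $(\cL^*)^n$ is finite, so it has at most $\mu^n$ elements. The second bound now follows from corollary \ref{cor:local}. For the first, choose $\varpi$ as above. Then $(\cL^*)^n$ is a union of at most $(p^d-1)^n$ cosets of $(\cG\cap\cL^*)^n$. Since $p>2$, the group $\cG$ is torsion-free, so $\varphi$ maps each of these cosets injectively into a coset of $\cG^M$. Apply theorem \ref{thm:coset}.
\end{proof}

\section{The Global Case of Theorem \ref{thm:big}}\label{sec:global}

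We use Krasner's formula \cite{kra}. Let $e=e_0p^a$ with $p\nmid e_0$. A field of degree $f$ over $\Q_p$ has exactly
\[ e\sum_{i=0}^a p^i\left(p^{\epsilon(i)ef}-p^{\epsilon(i-1)ef}\right) \]
totally ramified extensions of degree $e$ in $\overline{\Q}_p$. Here $\epsilon(i)=p^{-1}+\dots+p^{-i}$, $\epsilon(0)=0$ and $\epsilon(-1)=-\infty$. This number is at most $e^2p^{ef}$. So for $p\geq5$ at most $D^4p^D\leq p^{2D}$ subfields of $\overline{\Q}_p$ have degree at most $D$ over $\Q_p$.

\begin{proof}[Proof of the Global Case of Theorem \ref{thm:big}]
By Bertrand's postulate there is a prime $p$ with $m^{51k^4}<p\leq m^{52k^4}$. Embed $\overline{\cL}$ in $\C_p$. Each root to be counted is defined over a field containing $\cL$ and of degree at most $d\delta$ over $\Q_p$. By corollary \ref{cor:local}, the images of these roots under $\varphi$ have total multiplicity at most
\[ p^{2d\delta}\cdot m^{76k^5}p^{2d\delta k}\leq m^{284d\delta k^5}. \]
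If two of the roots have the same image, their quotient is a vector of roots of unity of degree at most $\delta^2$ over $\cL$. So each image comes from at most $\mu_\delta^n$ roots.
\end{proof}

\section{Proving Theorem \ref{thm:tube}}\label{sec:tube}

Fix $T$, and assume always that $D\geq M$. A {\bf function of degree $\leq D$} is a quotient of two polynomials in $(y,z)$ over $\C_p$ of degree at most $D$. When we take its valuation at a point, both polynomials are understood to be nonzero there. Elements of $\K$ with independent valuations are algebraically independent over $\C_p$. So for any tuple $G$ of functions and any $\xi\in R(\Sigma)$, the rank of $v(G(\xi))$ is at most $\dim\Sigma$.

We bound two quantities by a joint induction. Both are taken to be at least $1$.
\begin{itemize}
\item $N_j(D,r)$ is the largest size of $R(\Sigma)\cap U(r)$ over the $(i,D)$-systems $\Sigma$ of dimension $0$ with $i\leq j$.
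\item $H_j(D,r)$ is the supremum of the heights of $\langle v(G(\xi))\rangle$, where $\Sigma$ is a $(j,D)$-system, $\xi\in R(\Sigma)\cap U(r)$, $G$ is a tuple of functions of degree $\leq D$, and $v(G(\xi))$ has rank $\dim\Sigma$.
\end{itemize}
By B\'ezout's Theorem $N_j(D,r)$ is finite. It does not change if we allow coefficients in $\K$, because the theory of algebraically closed nontrivially valued fields is model complete \cite{rob}.

\subsection{Valuations and Logarithmic Derivatives}

\begin{lemma}\label{lem:tame}
Let $\dim\Sigma=s$ and $\xi\in R(\Sigma)\cap U(r)$. Let $f_0,\dots,f_s$ be functions such that $f_1,\dots,f_s$ have independent valuations at $\xi$. Let $\kappa$ be the number of regular zeros in $U(r)$ of $\Sigma$ together with the equations $f_i=f_i(\xi)$, $1\leq i\leq s$.
\begin{enumerate}
\item The point $\xi$ is one of these zeros, and $\Q+\sum_{i\geq1}\Z v(f_i(\xi))$ has index at most $\kappa$ in the value group of $\C_p(\xi)$.
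\item Suppose $\kappa<p$. At $\xi$, write $v(f_0)\equiv\sum_{i\geq1}\sigma_iv(f_i)\pmod{\Q}$ with $\sigma_i\in\Q$, and write $\dlog f_0=\sum_{i\geq1}\theta_i\dlog f_i$ on $R(\Sigma)$. Then
\[ v(\theta_i-\sigma_i)>0\qquad\text{and}\qquad 0\leq v(\theta_i)\leq v(\sigma_i). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\tau_i:=f_i(\xi)$, $i\geq 1$, are algebraically independent. So $\xi$ is a generic point over $\C_p$ of a component of $R(\Sigma)$, and the differentials of $f_1,\dots,f_s$ form a basis of its cotangent space. Let $K_0$ be the closure of $\C_p(\tau)$ in $\K$. The conjugates of $\xi$ over $K_0$ are regular zeros of the enlarged system, and they lie in $U(r)$. Hence $\kappa':=[K_0(\xi):K_0]\leq\kappa$, which proves (1).

The residue field of $K_0$ is $\overline{\mathbb F}_p$. So if $\kappa'<p$, the extension $K_0(\xi)/K_0$ is totally and tamely ramified, and it lies in $K_0(\tau_1^{1/\kappa'},\dots,\tau_s^{1/\kappa'})$. This is the field of convergent series $\sum c_\alpha\tau^\alpha$ with $c_\alpha\in\C_p$ and $\alpha\in\frac1{\kappa'}\Z^s$. The nonzero terms of such a series have distinct valuations, and the dominant term of $f_0(\xi)$ has exponent $\sigma$. The derivation $\tau_i\partial/\partial\tau_i$ extends uniquely to $\C_p(\xi)$, so it can be computed termwise:
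\[ \theta_i=\sum\alpha_ic_\alpha\tau^\alpha\Big/\sum c_\alpha\tau^\alpha. \]
All the $\alpha_i$ are $p$-integral, and (2) follows.
\end{proof}

We will use the lemma in the following symmetric form. Suppose $v(f_0(\xi),\dots,f_s(\xi))$ has rank $s$. Let $\nu\in\Z^{s+1}$ be the primitive vector, unique up to sign, with $\sum\nu_iv(f_i(\xi))\in\Q$. If $\nu_i\neq0$, the other $s$ valuations are independent. Suppose $\kappa\leq N'$ for each such choice of $s$ functions. Then
\begin{equation}\label{eq:rel}
\begin{gathered}
|\nu_i|\leq N'\text{ for all }i,\text{ and if }N'<p\text{ then the linear relation among the }\dlog f_i\text{ at }\xi,\\
\text{viewed as a point of }\mathbb P^s(\K),\text{ reduces to }\nu\bmod p.
\end{gathered}
\end{equation}
The next lemma expresses this relation by polynomials whose degrees do not depend on the $b_j$.

\begin{lemma}\label{lem:jac}
Let $\Sigma$ be a $(j,D)$-system of dimension $s$. Let each of $g_0,\dots,g_s$ be either a function of degree $\leq D$ or one of $h_1,\dots,h_k$. Then there are polynomials $J_0,\dots,J_s$ over $\C_p$ of degree at most $6kD$ with $\sum J_i\dlog g_i=0$ on $R(\Sigma)$. They do not all vanish at a point where these forms span the cotangent space.
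\end{lemma}

\begin{proof}
Trivialize the tangent bundle of $X\times T$ by constant vector fields on $X$ and invariant vector fields on $T$. These do not raise the degrees of polynomials. Form the matrix whose rows are the $\dlog g_i$, the forms $\dlog h_1,\dots,\dlog h_j$, and the differentials of the polynomials in $\Sigma$. It has $k+t\leq2k$ columns and one more row. Each row is a vector of polynomials of degree at most $2D$ over a common denominator of degree at most $2D$. (For $\dlog h_i$ the denominator is $y_1\cdots y_M$.) Cramer's Rule gives the $J_i$, with degrees at most $2D(2k+1)$.
\end{proof}

We call the $J_i$ the {\bf Jacobians} of $g_0,\dots,g_s$.

\subsection{A Rolle Theorem for Valuation Vectors}

We recall the Slope Formula \cite[sec.\ 5]{bpr}. Let $C$ be the smooth projective model of an irreducible curve over $\K$. Given finitely many nonzero rational functions on $C$, its Berkovich analytification retracts onto a {\bf skeleton}. This is a finite connected metric graph with infinite legs ending at the zeros and poles of the functions. For each of the functions $f$:
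\begin{itemize}
\item $v(f)$ factors through the retraction and is affine, with integer slope, on each edge;
\item on a leg, its slope toward the end is the order of $f$ at that end;
\item at a finite point $\eta$, its outgoing slopes are the orders of the reduction of $f$ at the corresponding points of the residue curve of $\eta$. The reduction has no other zeros or poles, so these slopes sum to zero.
\end{itemize}
Since $v(\K^*)=\R$, every finite point $\eta$ has a residue curve, and infinitely many $\K$-points retract to $\eta$. We say that they lie {\bf over} $\eta$. We enlarge the skeleton whenever a new function appears, and we ignore any $u_a$ that vanishes identically on $C$.

Say that a function $\Gamma$ {\bf cuts} at $\eta$, at {\bf level} $\gamma$, if $v_\eta(\Gamma)=\gamma$ is rational and the reduction of $\Gamma$ is non-constant. The second condition means that $v(\Gamma)$ has a nonzero slope at $\eta$. Suppose the curve lies in $R(\Sigma)$, and let $c\in\C_p$ have valuation $\gamma$. If the residue of $c\varpi^{-\gamma}$ avoids a finite set, then $\Gamma=c$ has a solution over $\eta$ that avoids any given finite subset of $C$, such as the critical points of $\Gamma$. Thus
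\begin{equation}\label{eq:cut}
\text{for such $c$, the system $\Sigma$ together with $\Gamma=c$ has a regular zero over $\eta$.}
\end{equation}
The new system is still defined over $\C_p$, although the curve need not be.

\begin{lemma}\label{lem:corner}
Let $\Sigma$ be a $(j,D)$-system of dimension $s+1$, and let $C$ be the model of a curve in $R(\Sigma)$. Let $g_0,\dots,g_s$ have degree $\leq D$, where $g_1,\dots,g_s$ are constant on $C$ with independent valuations. Suppose two edges leave $\eta$ inside $U(r)$, and the two slope vectors of $(v(f),v(g_0))$ along them are linearly independent.
\begin{enumerate}
\item If $f$ has degree $\leq D$ and $p>2N_j(D,r)^2$, then a quotient of two Jacobians of $f,g_0,\dots,g_s$ cuts at $\eta$ at level $0$.
\item If $f=h_{j+1}-c$ with $c\in\C_p$, both slopes on the first edge are nonzero, and $p>2N_{j+1}(D,r)^2$, then some function of degree $\leq6kD$ cuts at $\eta$.
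\end{enumerate}
\end{lemma}

\begin{proof}
Put $w:=v_\eta(f,g_0,\dots,g_s)$. Choose a small $\varepsilon>0$ outside the $\Q$-span of $1$ and the coordinates of $w$. Take regular zeros $\xi',\xi''$ over the points at distance $\varepsilon$ along the two edges. Their valuation vectors have rank $s+1$. Let $\nu',\nu''$ be their primitive relations, with entries indexed by $f,0,\dots,s$. By the choice of $\varepsilon$, each relation is orthogonal to the slope vector of its edge, and $\nu'\cdot w,\ \nu''\cdot w\in\Q$. The relations do not depend on $\varepsilon$. Their first two entries are not both zero, since $v(g_1),\dots,v(g_s)$ are independent. Hence $\nu'$ and $\nu''$ are linearly independent. By \eqref{eq:rel} and the bound on $p$, every nonzero $2\times2$ minor of this pair is nonzero modulo $p$.

In case (1) choose a nonzero minor, with columns $i,i'$. By \eqref{eq:rel}, the values of $J_i/J_{i'}$ at $\xi'$ and $\xi''$ reduce to different points of $\mathbb P^1(\mathbb F_p)$, for arbitrarily small $\varepsilon$. So $J_i/J_{i'}$ has valuation $0$ and non-constant reduction at $\eta$.

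In case (2) let $J_h,J_0,\dots,J_s$ be the Jacobians of $h_{j+1},g_0,\dots,g_s$. The relation among the forms $\dlog f,\dlog g_0,\dots,\dlog g_s$ is then
\[ [\,fJ_h/h_{j+1}:J_0:\dots:J_s\,]. \]
If some nonzero minor avoids the column of $f$, argue as in case (1). Otherwise a rational combination of $\nu'$ and $\nu''$ equals $(1,0,\dots,0)$, so $v_\eta(f)\in\Q$. Both slopes on the first edge are nonzero, so $\nu'_f$ and $\nu'_0$ are nonzero and hence prime to $p$. As $v(h_{j+1})=0$, statement \eqref{eq:rel} gives $v(J_0/J_h)=v(f)$ at $\xi'$. This holds for all admissible $\varepsilon$. So $J_0/J_h$ has rational valuation and a nonzero slope at $\eta$.
\end{proof}

We can now replace a monomial equation by an equation of small degree, while keeping a given valuation vector.

\begin{lemma}\label{lem:rolle}
If $j\geq1$ and $p>2N_j(D,r)^2$, then $H_j(D,r)\leq H_{j-1}(6kD,r)$.
\end{lemma}

\begin{proof}
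Let $\Sigma,\xi,G$ be as in the definition of $H_j(D,r)$. Put $s:=\dim\Sigma$ and $w:=v(G(\xi))$, and choose members $g_1,\dots,g_s$ of $G$ with independent valuations. Let $\Sigma'$ be $\Sigma$ without the equation $f:=h_j-c_j=0$. By lemma \ref{lem:tame}(1), the equations $g_i=g_i(\xi)$ define a curve through $\xi$ in $R(\Sigma')$, on which $f$ has a simple zero at $\xi$. Let $\Omega$ be the closed subgraph of its skeleton that lies in $U(r)$ and has $v(G)=w$.

It suffices to find a function $\Gamma$ of degree $\leq6kD$ that cuts at a point of $\Omega$. Indeed, \eqref{eq:cut} then gives a $(j-1,6kD)$-system of dimension $s$ with a regular zero in $U(r)$ at which $v(G)=w$.

The function $f$ has a zero in $\Omega$ and no pole there. So the slopes of $v(f)$ along the edges leaving $\Omega$ have nonzero sum. Choose a boundary point $\eta$ of $\Omega$ whose contribution to this sum is nonzero. If an edge at $\eta$ leaves $U(r)$, then some $u_a$ cuts at $\eta$ at level $r$, and we are done.

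Otherwise, the edges at $\eta$ that leave $\Omega$ are exactly those on which $v(G)$ varies. Choose one on which $v(f)$ varies, and a member $g_0$ of $G$ whose valuation varies on it. The slopes of $v(g_0)$ along the edges at $\eta$ that leave $\Omega$ sum to zero, while those of $v(f)$ do not. So on a second such edge the slope vector of $(v(f),v(g_0))$ is not a multiple of the first. Lemma \ref{lem:corner}(2), applied to $\Sigma'$, supplies $\Gamma$.
\end{proof}

\subsection{From Heights to Root Counts}

\begin{lemma}\label{lem:count}
Let $j\geq1$ and $r\leq1$. Suppose $N_{j-1}(D,r/2)\leq A$ and $H_{j-1}(6kD,r/2)\leq H'$. If $p\geq9AH'/r$, then $N_j(D,r)\leq9AH'/r$.
\end{lemma}

\begin{proof}
We first show that, for rational numbers $r/2\leq\rho_0<\rho_1$,
\begin{equation}\label{eq:jensen}
N_j(D,\rho_1)\leq A\left(H'+\frac{\lambda}{\rho_1-\rho_0}\right),\qquad\text{where }\lambda:=\log_pN_j(D,\rho_0).
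\end{equation}
Systems with fewer than $j$ monomial equations have at most $A$ regular zeros in $U(\rho_1)$. So let $\Sigma$ be a $(j,D)$-system of dimension $0$, and let $\Sigma'$ be $\Sigma$ without $f:=h_j-c_j=0$. Let $C$ be the disjoint union of the models of those components of $R(\Sigma')$ that contain a point of $R(\Sigma)\cap U(\rho_1)$. On each component $h_j$ is non-constant, and hence so is some $u_a$. Let $\Omega$ be the part of the analytification of $C$ lying in $U(\rho_0)$.

Let $u$ be a linear combination of the $u_a$ whose coefficients are units of $\C_p$ with general residues. In each of the finitely many directions leaving $\Omega$, the reduction of some $u_a\varpi^{-\rho_0}$ has a pole, so the reduction of $u\varpi^{-\rho_0}$ has one too. Therefore $\Omega$ is open and closed in the preimage under $u$ of the disk $\{v\geq\rho_0\}$, and $u$ is a finite map from $\Omega$ to that disk. A general fiber consists of regular zeros of $\Sigma'$ together with an equation $u=c$, and $u$ has degree $\leq M$. So this finite map has degree at most $A$.

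Consider the edges of $\Omega$ on which $\rho:=v(u)$ varies within $[\rho_0,\rho_1]$, and use $\rho$ as a parameter on them. Put $g:=\dlog h_j/\dlog u$, which has degree $\leq6kD$ by lemma \ref{lem:jac}. On one such edge, let $\sigma$ and $\sigma'$ be the derivatives of $v(f)$ and $v(g)$ with respect to $\rho$. Take a regular zero of $\Sigma'$ over a point of the edge. Its valuation vectors have rank at most $1$, so for all but countably many $\rho$ we have $v(f)\equiv\sigma\rho$ and $v(g)\equiv\sigma'\rho$ modulo $\Q$. The height bound for the pair $(u,g)$ gives $|\sigma'|\leq H'$. By \eqref{eq:rel}, the numerator of $\sigma$ has absolute value at most $N_j(D,\rho_0)$. Since $A<p$, lemma \ref{lem:tame}(2) applies to $\dlog f/\dlog u=h_jg/f$. It gives
\[ v(g)\geq v(f),\qquad\text{and}\qquad v(g)\leq v(f)+\lambda\ \text{ if }\sigma\neq0. \]
So $\psi:=\min\{v(g),v(f)+\lambda\}$ lies between $v(f)$ and $v(f)+\lambda$, and its derivative has absolute value at most $H'$.

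For a function $\chi$ on these edges, let $\operatorname{Tr}\chi(\rho)$ be the sum of its values at the points with parameter $\rho$, weighted by the absolute slopes of $v(u)$. These weights are the local degrees of $u$, so they total at most $A$. They balance at each vertex by the Slope Formula, so $\operatorname{Tr}\psi$ extends continuously to $[\rho_0,\rho_1]$. Hence
\[ \operatorname{Tr}v(f)(\rho_1)-\operatorname{Tr}v(f)(\rho_0)\leq A\left(H'(\rho_1-\rho_0)+\lambda\right). \]
On the other hand, $\operatorname{Tr}v(f)(\rho)$ is the Gauss valuation on $\{v\geq\rho\}$ of the norm of $f$, which is an analytic function on the disk. Its derivative is the number of zeros of that norm with valuation greater than $\rho$. For $\rho<\rho_1$ this is at least $\#(R(\Sigma)\cap U(\rho_1))$. This proves \eqref{eq:jensen}.

We remove $\lambda$ by an argument in the style of Borel's growth lemma. Put $x_i:=N_j(D,\frac r2(1+2^{-i}))$ for $i\geq0$, and $Q:=\sup_i4^{-i}x_i$. Then $1\leq Q<\infty$. Since $p\geq4$, inequality \eqref{eq:jensen} gives
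\[ x_i\leq AH'+2^{i+2}Ar^{-1}(\log_pQ+i+1), \]
and therefore $Q\leq(9AH'/r)\max\{1,\log_pQ\}$. If $Q>p$ this yields $Q\leq p\log_pQ<Q$, which is absurd. So $Q\leq p$, and $x_0\leq Q\leq9AH'/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
For $0\leq j\leq k$ put $D_j:=(6k)^{2k-j}M$ and $r_j:=2^{j-k}$. We show by induction that
\[ N_j(D_j,r_j)\leq H(9\cdot2^kH)^j\qquad\text{and}\qquad H_j(D_j,r_j)\leq H. \]
Since $6k\leq m^2$, B\'ezout's Theorem gives $N_0(D_0,r_0)\leq D_0^{2k}\deg T\leq H$. Lemma \ref{lem:tame}(1) and definition \ref{dfn:height} then give $H_0(D_0,r_0)\leq H$. Given both bounds for $j-1$, lemma \ref{lem:count} gives the first bound for $j$. That bound is at most $N$, so lemma \ref{lem:rolle} gives the second. The theorem follows, since $D_j\geq(6k)^kM$ and $r_j\leq1$.
\end{proof}

\section{Proving Theorem \ref{thm:coset}}\label{sec:coset}

Let $W:=\{w\in\R^M\mid b_1\cdot w=\dots=b_k\cdot w=0\}$. We may assume that the coset meets $Y$, and write it as $\zeta\cG^M$ with $\zeta\in Y$ and $v(\zeta)=0$.

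Near an isolated point of $X\cap Y$, the map $(y^{b_1},\dots,y^{b_k})$ on $X$ is finite and flat, and its degree is the multiplicity of the point. Choose a regular value $c$ of this map, over $\C_p$ and very close to $(1,\dots,1)$. Since the coset is open, it suffices to bound the finite set $\cR$ of non-degenerate solutions of $y^{b_j}=c_j$ $(1\leq j\leq k)$ in $X\cap\zeta\cG^M$. Note that $v(y)\in W$ for all $y\in\cR$.

Let $P\subset\R^M$ be a rational affine subspace of dimension $t\leq k$ and direction $E$. The points $\zeta\varpi^w$ with $w\in P\cap\Q^M$ lie in a single translate $T$ of the subtorus with cocharacter space $E$. The degree of $T$ is the normalized volume of the convex hull of $0$ and the columns of a lattice basis of $E$. Triangulating from $0$ gives
\begin{equation}\label{eq:deg}
\deg T\leq m^k\cdot\operatorname{height}(P).
\end{equation}
Let $H$ and $N$ be as in theorem \ref{thm:tube} for this $T$, and let $\Sigma_0$ be the system $h_1=c_1,\dots,h_k=c_k$. It has dimension $t$. For each $y\in\cR$ with $v(y)\in P$, the point $\xi_y:=(y,\zeta\varpi^{v(y)})$ lies in $R(\Sigma_0)\cap U(1)$.

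\begin{lemma}\label{lem:descent}
Suppose $E\cap W\neq0$ and $p>2N^2$. Let $\cR'\subseteq\cR$ be a nonempty set with $v(\cR')\subset P$. Then there is a rational affine subspace $P'\subset P$, of dimension $s<t$ and height at most $H$, that contains $v(y)$ for at least
\[ \frac{\#\cR'}{(6m^{k+1})^k\,(3H)^{k(t-s)}\,N} \]
elements $y$ of $\cR'$.
\end{lemma}

\begin{proof}
We move each $\xi_y$ through a sequence of regular zeros in $U(1)$, sometimes adding an equation by \eqref{eq:cut}. At each move we keep only those $y$ that use the most common type of move. As $\cR'$ is finite, one constant in \eqref{eq:cut} serves for all of them. So the remaining points always belong to a common system $\Sigma$.

\medskip\noindent
{\bf Step 1: making the rank equal to the dimension.}
Suppose $\xi\in R(\Sigma)\cap U(1)$ and $w=v(z(\xi))$ has rank less than $\dim\Sigma$. Choose a maximal independent set of coordinates of $w$, and an irreducible curve through $\xi$ in $R(\Sigma)$ on which the corresponding $z_a$ are constant. Let $\Omega$ be the part of its skeleton that lies in $U(1)$ and has $v(z)=w$. The $u_a$ and $z_a$ are not all constant on the curve, so one of them has a pole, and $\Omega$ is not the whole skeleton. Take an edge leaving $\Omega$.

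If this edge leaves $U(1)$, then some $u_a$ cuts at level $1$ at its starting point. By \eqref{eq:cut} we lower $\dim\Sigma$ by one and keep $w$. Otherwise $v(z)$ has a nonzero slope vector $\sigma$ on the edge, and $\sigma$ vanishes in the chosen coordinates. Move to a regular zero with valuation vector $w+\varepsilon\sigma$, where $\varepsilon>0$ is small and outside the $\Q$-span of $1$ and the coordinates of $w$. Then $\langle w+\varepsilon\sigma\rangle=\langle w\rangle+\R\sigma$, and the rank rises by one.

Each move has $M+1=m$ possible types. After $t$ moves we have kept a fraction at least $m^{-k}$ of $\cR'$, and $\Sigma$ is a $(k,M)$-system of some dimension $s$. Each remaining $y$ has a point of $R(\Sigma)\cap U(1)$ whose valuation vector $w_y$ has rank $s$. The space $P_y:=\langle w_y\rangle$ satisfies $v(y)\in P_y\subseteq P$. By theorem \ref{thm:tube}(2) it has height at most $H$.

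We claim that $s<t$. The subtorus with cocharacter space $E\cap W$ acts freely on the $z$-coordinate and preserves $R(\Sigma_0)$. So the projection of $R(\Sigma_0)$ to $X$ lies in a variety over $\C_p$ of dimension less than $t$. On $U(1)$ the two factors of a point have the same valuation vector, so this vector has rank less than $t$.

\medskip\noindent
{\bf Step 2: fixing the direction.}
Choose $t$ coordinates onto which $E$ projects isomorphically. The direction of $P_y$ is determined by its projection. That projection is determined by one nonzero maximal minor and the $s(t-s)$ minors that differ from it in one column. So there are at most
\[ \binom ts(2H+1)^{s(t-s)+1}\leq2^k(3H)^{k(t-s)} \]
possible directions. We keep the most common one, so the remaining $P_y$ are parallel.

\medskip\noindent
{\bf Step 3: counting the parallel spaces.}
Suppose $\Sigma$ is a $(k,D)$-system of dimension $i$, where $1\leq i\leq s$ and $D\leq(6k)^kM$. Suppose $\xi\in R(\Sigma)\cap U(1)$ and $w=v(z(\xi))$ has rank $i$. Consider the following list of functions and levels, which depends only on $\Sigma$:
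\begin{itemize}
\item the $u_a$, at level $1$;
\item the $z_a$, at level $0$;
\item the quotients of two Jacobians of any $i+1$ of the $z_a$, at level $0$.
\end{itemize}
It has at most $2M+M^{i+1}\leq3m^k$ members. Renumber so that $w_1,\dots,w_i$ are independent, and take the curve through $\xi$ in $R(\Sigma)$ on which $z_1,\dots,z_{i-1}$ are constant. Let $\Omega'$ be the part of its skeleton that lies in $U(1)$ and has $v(z)\in\langle w\rangle$. We claim that a listed function cuts, at its listed level, at some point of $\Omega'$.

Suppose not. Then every edge at a point of $\Omega'$ starts inside $U(1)$. By lemma \ref{lem:corner}(1) and theorem \ref{thm:tube}(1), the slope vectors of $v(z)$ at such a point all lie on one line. As in step 1, some point of $\Omega'$ with $v(z)=w$ has a nonzero slope vector. This vector is parallel to $\langle w\rangle$, since otherwise a nearby regular zero would have rank $i+1$. Its first $i-1$ coordinates vanish, so its $i$th coordinate does not.

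Slope vectors at a point sum to zero. So we can walk from this point within $\Omega'$ with $v(z_i)$ increasing, and likewise with $v(z_i)$ decreasing. At each point we reach, the edge we came along has a nonzero slope vector, so some edge continues in the same sense. The skeleton has finitely many edges, so both walks end on infinite legs and $v(z_i)$ takes every real value. Where it equals $0$, the function $z_i$ cuts at level $0$. This contradiction proves the claim.

By \eqref{eq:cut} we obtain a $(k,6kD)$-system of dimension $i-1$, with a regular zero in $U(1)$ whose valuation vector lies in $\langle w\rangle$. That vector still has the coordinates $w_1,\dots,w_{i-1}$, so its rank is $i-1$. Making this move $s$ times loses a factor of at most $(3m^k)^k$. It produces a single $(k,(6k)^kM)$-system of dimension $0$. For each remaining $y$, this system has a regular zero in $U(1)$ with valuation vector in $P_y$.

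By theorem \ref{thm:tube}(1) there are at most $N$ such zeros. Parallel spaces with a common point coincide, so at most $N$ distinct spaces $P_y$ remain. Let $P'$ be the most common one. Multiplying the losses in the three steps gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
By lemma \ref{lem:linear}(1), a fraction at least $m^{-5k}$ of $\cR$ has its valuation vectors in one space $P$ of dimension $k$ and height $1$. Apply lemma \ref{lem:descent} until the direction of $P$ meets $W$ only in $0$. This takes at most $k$ applications.

By \eqref{eq:deg}, the first application has $H\leq m^{11k^2}$, and each application multiplies $H$ by at most $m^{11k^2}$. Since $9\cdot2^k\leq m^{3k}$, every application has
\[ H\leq m^{11k^3}\qquad\text{and}\qquad N\leq m^{25k^4}. \]
So the hypothesis $p>2N^2$ always holds.

At the end $P\cap W$ is a single point, so the remaining $y$ share one valuation vector $w$. Theorem \ref{thm:tube}(1), with $T=\{\zeta\varpi^w\}$, shows that there are at most $m^{25k^4}$ of them. The drops $t-s$ in dimension sum to at most $k$. Therefore
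\[ \#\cR\leq m^{5k}\left(18\,m^{k+1}m^{11k^3}\right)^{k^2}\left(m^{25k^4}\right)^{k+1}\leq m^{(5+16+50)k^5}=m^{71k^5}. \qedhere \]
\end{proof}

\section{Connections to the Local Fewnomial Conjecture}

Phillipson and Rojas \cite{pr} consider, for odd $p$, the non-degenerate roots in $(\Q_p^*)^n$ whose coordinates all have leading $p$-adic digit $1$. They conjecture that there are at most $m^{C\min\{n,k\}}$ of these, with $C$ an absolute constant. For $p>m^{51k^4}$, theorem \ref{thm:coset} gives the bound $m^{71k^5}$, uniformly in $p$ and with multiplicities. This falls short of the conjecture in three ways.

First, we do not reach small primes. Lemma \ref{lem:tame}(2) needs tame ramification, and a slope divisible by $p$ need not be visible in a logarithmic derivative. In the global case this only costs a larger bound, since we may choose the prime.

Second, our exponent is $k^5$ where $k$ is expected. The growth of the iterated Jacobians already contributes $k^2$, as it does in \cite{bs}. The three further factors of $k$ come from iterating lemma \ref{lem:count}, from the growth of $\deg T$, and from iterating lemma \ref{lem:descent}.

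Third, we obtain no bound polynomial in $m$ for fixed $n$. Such a bound, if it counted multiplicities, would in particular bound the multiplicity of a single root polynomially. That question is recorded as open in \cite{mou}, and the same paper treats the case of two variables when one equation is a trinomial.

\end{document}
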